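\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[utf8]{inputenc}
\usepackage{mathrsfs}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\begin{document}

\title[The lifting bounds in $\mathbb P^4$ in characteristic $p$]{A short proof of the lifting bounds in $\mathbb P^4$ in characteristic $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X\subset\mathbb P^4$ be an integral surface of degree $d$ over an algebraically closed field of characteristic $p>0$. Assume that some surface of degree $s$ through the general hyperplane section of $X$ does not extend to a hypersurface of degree $s$ through $X$. Bonacini bounded $d$ in terms of $s$, $p$ and the order $m$ of the obstruction class. We give an elementary proof of these bounds, in a slightly stronger form: if $q$ is the largest power of $p$ dividing $m+1$, then $d\le s^2$, and $d\le s^2-s+q+1$ as soon as $s>2q$.
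\end{abstract}

\maketitle

\section{Introduction}

Fix an algebraically closed field $k$ of characteristic $p>0$, an integral surface $X\subset\mathbb P^4_k$ of degree $d$ and a general hyperplane $H=V(h)$, and put $Y=X\cap H$. The lifting problem asks how large $d$ can be if $Y$ lies on a surface of degree $s$ in $H$ that is not cut by a hypersurface of degree $s$ through $X$.

For space curves in characteristic $0$ the corresponding question was answered by Laudal \cite{L} and by Gruson and Peskine \cite{GP}. For surfaces in characteristic $0$ the answer is $d\le s^2-s+2$, by work of Mezzetti and Raspanti \cite{MR} and of Mezzetti \cite{Me}. In positive characteristic Bonacini treated curves in \cite{B1} and surfaces in \cite{B2}; see also \cite{B3}. The proof in \cite{B2} descends a family of surfaces to a Frobenius twist of the incidence variety and obtains from it a reflexive sheaf of rank $3$. This sheaf is then studied by means of the Bogomolov inequality, a restriction theorem for semistable sheaves, and the fact that general plane sections have Hilbert function of decreasing type.

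The proof given here needs none of these tools. A surface that does not lift gives a nonzero class $\alpha\in H^1\mathscr I_X(s-1)$ with $h\alpha=0$. Let $m$ be its order, that is, the largest integer such that $h^m$ divides $\alpha$, and let $q$ be the largest power of $p$ dividing $m+1$ (possibly $q=1$). In Theorem~\ref{T:main} we prove that:
\begin{enumerate}
\item $d\le s^2$;
\item $d\le s^2-s+q+1$, if $s>2q$.
\end{enumerate}
Both main results of \cite{B2}, the one for $p<s$ and the one for $p\ge s$, follow at once (Corollaries~\ref{C:1} and~\ref{C:2}). There the role of $q$ is played by the largest power of $p$ not exceeding $m+1$, and it is also assumed that $h^0\mathscr I_X(s)=0$.

The argument has two steps. By moving $H$ in a pencil we find a nonzero class in $H^1\mathscr I_Y(s-m-1)$ that is killed by the $(m+1)$-th power of every linear form (Lemma~\ref{L:socle}). From then on $X$ plays no role. If $d$ is too large, the Koszul complex of $x_0^q,\dots,x_3^q$ shows that no such class can exist (Proposition~\ref{P:curve}).

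Several of the ideas come from earlier work. Lemma~\ref{L:socle} is a variant, valid in every characteristic, of the differentiation argument behind Strano's method \cite{S} and the Socle Lemma of Huneke and Ulrich \cite{HU}. The use of Koszul homology on a plane section is also in the spirit of \cite{S}. The passage from a non-liftable section for $X$ to one for $Y$ occurs in \cite{T} and \cite{B2}. The minors $x_i^qf_j-x_j^qf_i$ appear in \cite{Me} for $q=1$ and in \cite{B2} in general, with the $f_i$ obtained as derivatives of a family of equations. We also take from \cite{B2} the reduction to the case where the ideal of a plane section has only two generators up to degree $s+q$.

Throughout we use Bertini's theorem in the following form: the general hyperplane section of an integral projective variety of dimension at least $2$ over $k$ is integral \cite[Th\'eor\`eme~6.3]{J}.

\section{Points on two plane curves}

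We need one fact about points in $\mathbb P^2$. It is a standard consequence of the Cayley--Bacharach theorem (see \cite{EGH}), and we include the proof. We write $I_Z$ for the saturated homogeneous ideal of a scheme $Z$.

\begin{proposition}\label{P:points}
Let $f,g\in T=k[x,y,z]$ be coprime forms of degree $s$, let $Z$ be a closed subscheme of $V(f,g)\subset\mathbb P^2$ and let $q\ge0$. If $\deg Z>s^2-s+q+1$, then every form of degree at most $s+q$ in $I_Z$ belongs to $(f,g)$.
\end{proposition}

\begin{proof}
Choose coordinates so that the line $z=0$ misses $V(f,g)$. Then $z$ is a nonzerodivisor on $T/I_Z$, and $\deg Z=\dim_k T/(I_Z,z)$. The artinian complete intersection $A=T/(f,g,z)$ has length $s^2$, and its socle is concentrated in degree $2s-2$.

Let $u\in I_Z\setminus(f,g)$ be a form of least degree $n$, and suppose that $n\le s+q$. Then $u\ne0$ in $A$. Indeed, if $u\equiv zu'$ modulo $(f,g)$, then $u'\in I_Z\setminus(f,g)$, against the choice of $n$. A nonzero homogeneous element of $A$ of degree less than $2s-2$ has a nonzero product with some linear form. Hence $uA$ is nonzero in each of the degrees $n,\dots,2s-2$, and
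\[
\deg Z\le\dim_k A/uA\le s^2-(2s-1-n)\le s^2-s+q+1,
\]
a contradiction.
\end{proof}

\section{Frobenius powers and curves in $\mathbb P^3$}

In this section $S=k[x_0,\dots,x_3]$. We recall the depth sensitivity of the Koszul complex \cite[Theorem~17.4]{E}, in the form in which we use it.

\begin{itemize}
\item[(K)] Let $A$ be a Cohen--Macaulay ring, and let $\xi\in A^r$ be a vector whose entries generate a proper ideal of height greater than $i$. Then every $\Theta\in\bigwedge^iA^r$ with $\xi\wedge\Theta=0$ lies in $\xi\wedge\bigwedge^{i-1}A^r$.
\end{itemize}

The next lemma rests on the remark that lines which are concurrent three at a time are all concurrent.

\begin{lemma}\label{L:lines}
Let $R\subset\mathbb P^3$ be an integral surface of degree at least $2$. Let $\Delta=\xi\wedge\varphi$, where each of $\xi,\varphi\in S^4$ is a vector of forms of equal degree. Suppose that for a general plane $K$ there is a nonzero $c_K\in k^4$ such that $c_K\wedge\Delta$ vanishes on $R\cap K$. Then there is a nonzero $c\in k^4$ such that $c\wedge\Delta$ vanishes on $R$.
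\end{lemma}

\begin{proof}
For $P\in R$ put $\Lambda_P=\{c\in k^4\mid c\wedge\Delta(P)=0\}$. This is $k^4$ if $\Delta(P)=0$, and otherwise it is the $2$-dimensional span of $\xi(P)$ and $\varphi(P)$.

The condition $\Lambda_{P_1}\cap\Lambda_{P_2}\cap\Lambda_{P_3}\ne0$ says that a linear system in $c$ has rank at most $3$, so it is closed on the irreducible variety $R\times R\times R$. By hypothesis it holds for the triples that span a general plane. These triples form an open set, which is nonempty because a general plane section of $R$ is an integral curve other than a line. So the condition holds for all triples.

If there is at most one $2$-dimensional space among the $\Lambda_P$, the statement is clear. Otherwise two of them meet in a space of dimension $1$, and this space lies in every $\Lambda_P$.
\end{proof}

\begin{proposition}\label{P:curve}
Let $Y\subset\mathbb P^3$ be an integral curve on an integral surface $R=V(f)$ of degree $s$. Let $q\ge1$ be a power of $p$ such that
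\[
s>2q\qquad\text{and}\qquad\deg Y>s^2-s+q+1.
\]
Suppose that, for a general plane $K$, the scheme $Y\cap K$ lies on a curve of degree $s$ in $K$ different from $R\cap K$. If $\delta\in H^1\mathscr I_Y(s-q)$ and $x_i^q\delta=0$ for $i=0,\dots,3$, then $\delta=0$.
\end{proposition}

\begin{proof}
Since $H^1\mathscr I_Y(n)$ is the cokernel of $S_n\to H^0\mathscr O_Y(n)$, the class $\delta$ is represented by some $\lambda\in H^0\mathscr O_Y(s-q)$, and there are forms $f_i\in S_s$ with $x_i^q\lambda=f_i$ on $Y$. Put
\[
\xi=(x_0^q,\dots,x_3^q),\qquad\varphi=(f_0,\dots,f_3),\qquad\Delta=\xi\wedge\varphi.
\]
The entries $x_i^qf_j-x_j^qf_i$ of $\Delta$ have degree $s+q$ and vanish on $Y$.

We first work in the coordinate ring of a general plane $K$, where $f$ is irreducible by Bertini's theorem. By hypothesis $Y\cap K\subset V(f,g)$ for some form $g$ of degree $s$ prime to $f$. By Proposition~\ref{P:points} we can write
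\[
\Delta=f\Theta'+g\Theta,
\]
where $\Theta$ and $\Theta'$ are $2$-vectors with entries of degree $q$. As $\xi\wedge\Delta=0$, the form $f$ divides the entries of $\xi\wedge\Theta$. These have degree $2q<s$, so $\xi\wedge\Theta=0$. The entries of $\xi$ generate an ideal of height $3$ in the coordinate ring of $K$. Thus (K) gives $\Theta=\xi\wedge b$, and by degrees we may take $b\in k^4$. Let $c_K=b$ if $b\ne0$, and let $c_K$ be any nonzero vector otherwise. Then $c_K\wedge\Theta=0$, so $c_K\wedge\Delta$ vanishes on $R\cap K$.

By Lemma~\ref{L:lines} there is a nonzero $c\in k^4$ with $c\wedge\xi\wedge\varphi\equiv0$ modulo $f$. We may apply one matrix $G\in GL_4(k)$ to all of $c$, $\xi$ and $\varphi$. Indeed, this preserves the relation $\lambda\xi=\varphi$ on $Y$, and the entries of $G\xi$ are the $q$-th powers of the new coordinates $\sum_jG_{ij}^{1/q}x_j$. So we may assume $c=(1,0,0,0)$, which means that
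\[
x_i^qf_j\equiv x_j^qf_i\pmod f\qquad\text{for }1\le i,j\le3.
\]
The ideal $(x_1^q,x_2^q,x_3^q)$ has height at least $2$ in the Cohen--Macaulay ring $S/(f)$. By (K) again, there is $u\in S_{s-q}$ with $f_i\equiv x_i^qu$ modulo $f$ for $i=1,2,3$. Hence $x_i^q(\lambda-u)=0$ on $Y$ for $i=1,2,3$. One of these $x_i$ is nonzero on the integral curve $Y$, so $\lambda=u|_Y$, that is, $\delta=0$.
\end{proof}

\section{The lifting theorem}

Let $W\subset\mathbb P^n$ be an integral variety of positive dimension and let $H=V(h)$ be a hyperplane not containing it. Writing $\mathscr I_{W\cap H}$ for the ideal sheaf of $W\cap H$ in $H$, we have for every $t$ the exact sequence
\begin{multline}\label{eq:res}
H^0\mathscr I_W(t)\to H^0\mathscr I_{W\cap H}(t)\to H^1\mathscr I_W(t-1)\\
\xrightarrow{\ h\ }H^1\mathscr I_W(t)\xrightarrow{\ \rho\ }H^1\mathscr I_{W\cap H}(t).
\end{multline}
Note also that $H^1\mathscr I_W(t)=0$ for $t\le0$, because $W$ is integral.

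\begin{definition}
A \emph{sporadic zero} of $W$ of degree $t$ is a nonzero $\alpha\in H^1\mathscr I_W(t-1)$ with $h\alpha=0$. Its \emph{order} is the largest $m\ge0$ such that $\alpha\in h^mH^1\mathscr I_W(t-m-1)$.
\end{definition}

By \eqref{eq:res}, a sporadic zero of degree $t$ exists if and only if some form in $H^0\mathscr I_{W\cap H}(t)$ is not the restriction of a form in $H^0\mathscr I_W(t)$. The vanishing just noted gives $m+1\le t-1$.

Now fix an integral surface $X\subset\mathbb P^4$ of degree $d$ and an integer $s>0$, and put $M_t=H^1\mathscr I_X(t)$. We choose $H=V(h)$ \emph{general} in the following sense: $Y=X\cap H$ is an integral curve, and for $1\le N\le s$ the map $h^N\colon M_{s-N}\to M_s$ has the largest rank attained as $h$ varies. These conditions hold on a dense open set of hyperplanes. They also hold for the generic hyperplane, once $k$ is replaced by the algebraic closure of its field of definition.

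\begin{lemma}\label{L:socle}
Let $\alpha$ be a sporadic zero of $X$ of degree $s$ and order $m$, and put $N=m+1$. Then there is a nonzero $\gamma\in H^1\mathscr I_Y(s-N)$ such that $L^N\gamma=0$ for every linear form $L$.
\end{lemma}

\begin{proof}
Write $\alpha=h^m\beta$ with $\beta\in M_{s-N}$, and put $\gamma=\rho(\beta)$. By the maximality of $m$ we have $\beta\notin hM_{s-N-1}$, so $\gamma\ne0$ by \eqref{eq:res}.

Let $L$ be a linear form on $\mathbb P^4$, and consider over $D=k[[\varepsilon]]$ the map
\[
(h+\varepsilon L)^N\colon M_{s-N}\otimes_kD\to M_s\otimes_kD.
\]
By the choice of $h$, its rank over the fraction field of $D$ equals its rank at $\varepsilon=0$. So its nonzero invariant factors are units, and every vector in the kernel at $\varepsilon=0$ lifts to the kernel over $D$. Since $h^N\beta=0$, we get $\beta(\varepsilon)\in M_{s-N}\otimes_kD$ with
\[
\beta(0)=\beta\qquad\text{and}\qquad(h+\varepsilon L)^N\beta(\varepsilon)=0.
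\]
Apply $\rho$. As $h$ vanishes on $H$, we obtain $\varepsilon^NL^N\rho(\beta(\varepsilon))=0$ in the free $D$-module $H^1\mathscr I_Y(s)\otimes_kD$. Cancelling $\varepsilon^N$ and then setting $\varepsilon=0$ gives $L^N\gamma=0$.
\end{proof}

\begin{theorem}\label{T:main}
Suppose that $X$ has a sporadic zero of degree $s$ and order $m$, and let $q$ be the largest power of $p$ dividing $m+1$. Then:
\begin{enumerate}
\item $d\le s^2$;
\item if $s>2q$, then $d\le s^2-s+q+1$.
\end{enumerate}
\end{theorem}

\begin{proof}
Take $N=m+1$ and $\gamma$ as in Lemma~\ref{L:socle}. We work in $H\cong\mathbb P^3$, with coordinates $x_0,\dots,x_3$. The existence of the sporadic zero implies $h^0\mathscr I_Y(s)\ne0$. So the integral curve $Y$ lies on an integral surface $R=V(f)$ of degree $\sigma\le s$.

Let $K=V(L)$ be a general plane, so that $Y\not\subset K$ and $f|_K$ is irreducible. Let $j$ be the least integer with $L^j\gamma=0$; then $1\le j\le N$. The class $L^{j-1}\gamma$ is a sporadic zero of $Y$ of degree $t=s-N+j\le s$. Hence some $g\in H^0\mathscr I_{Y\cap K}(t)$ is not the restriction of a form vanishing on $Y$. In particular $g$ is not a multiple of $f|_K$, and B\'ezout's theorem gives
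\begin{equation}\label{eq:bezout}
d=\deg(Y\cap K)\le\sigma t\le s^2.
\end{equation}
This proves (1).

Suppose now that $s>2q$ and $d>s^2-s+q+1$. Then $d>s(s-1)$, so \eqref{eq:bezout} forces $\sigma=t=s$ and $j=N$ for every such plane $K$. Thus $Y$ and $R$ satisfy the hypotheses of Proposition~\ref{P:curve}. Fix one such plane $V(L)$. Since $j=N$, the class
\[
\delta=L^{N-q}\gamma\in H^1\mathscr I_Y(s-q)
\]
is nonzero. On the other hand, for each $i$ and all $a\in k$ we have
\[
0=(L+ax_i)^N\gamma=(L^q+a^qx_i^q)^{N/q}\gamma.
\]
The right side is a polynomial in $a$ in which the coefficient of $a^q$ is $(N/q)\,x_i^q\delta$. As $k$ is infinite and $p$ does not divide $N/q$, we get $x_i^q\delta=0$ for all $i$. This contradicts Proposition~\ref{P:curve}, and (2) follows.
\end{proof}

We now deduce Theorems~3 and~4 of \cite{B2}. The first of them is stated there for $p<s$ and $h^0\mathscr I_X(s)=0$; neither assumption is needed.

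\begin{corollary}\label{C:1}
Suppose that $X$ has a sporadic zero of degree $s$ and order $m$, and define $n$ by $p^n\le m+1<p^{n+1}$. Then $d\le s^2$, and if $s\ge2m+3$, then $d\le s^2-s+p^n+1$.
\end{corollary}

\begin{proof}
We have $q\le p^n\le m+1$, so $s\ge2m+3$ implies $s>2q$. Now apply Theorem~\ref{T:main}.
\end{proof}

\begin{corollary}\label{C:2}
Suppose that $h^0\mathscr I_Y(s)\ne0$ and $h^0\mathscr I_X(s)=0$. Then $d\le s^2$, and if $p\ge s$, then $d\le s^2-s+2$.
\end{corollary}

\begin{proof}
By \eqref{eq:res}, $X$ has a sporadic zero of degree $s$, so $d\le s^2$. Its order $m$ satisfies $1\le m+1\le s-1$. Hence $s\ge2$, and $p\ge s$ implies $q=1$. For $s\ge3$ the second bound is part (2) of Theorem~\ref{T:main}, and for $s=2$ it coincides with the first.
\end{proof}

\begin{remark}
With $q=1$ throughout, all the proofs are valid in characteristic $0$, where they give the bound $d\le s^2-s+2$ of \cite{MR} and \cite{Me}.
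\end{remark}

We end by recalling Bonacini's surfaces, which show that the bounds are attained.

\begin{example}
Let $q=p^r$ and $s\ge2q$, and let $F$ be the absolute Frobenius morphism of $\mathbb P^4$. In \cite[Example~1]{B2} one finds smooth integral surfaces $X$ with a resolution
\[
0\to\mathscr O_{\mathbb P^4}(q-2s)\oplus\mathscr O_{\mathbb P^4}(-q-s)^{\oplus2}\to\bigl({F^r}^{\star}\Omega_{\mathbb P^4}(1)\bigr)(-s)\to\mathscr I_X\to0,
\]
where $\Omega_{\mathbb P^4}(1)$ is twisted before being pulled back. They have degree $s^2-qs+2q^2$ and a sporadic zero of degree $s$ and order $q-1$. For $s=2q$ they give equality in part (1) of Theorem~\ref{T:main}. For $s=2q+1$, and for $q=1$ and any $s\ge3$, they give equality in part (2).
\end{example}

\end{document}
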